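# Complete entanglement criteria for multimode Gaussian fields monitored by two quadratic detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which intensity moments prove the entanglement of two beams when the field is known only to be Gaussian. The number of modes, the coherent components and the local squeezing are arbitrary. For each order of the moments, one explicit system of linear matrix inequalities contains every criterion that is independent of the number of modes. Second-order moments give no such criterion. We derive a closed-form third-order criterion that needs no detector calibration and is optimal in its class for twin beams with identical mode pairs. With calibrated detectors, a fourth-order criterion reveals every pure twin beam, and no lower order does so. Noisy twin beams with identical mode pairs are revealed down to the border of separability, with an explicit bound on the required order.

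## I. Introduction

Quadratic detectors measure the total photon numbers $n_{\rm s}$, $n_{\rm i}$ of a signal and an idler beam, and hence the normally ordered intensity moments $\langle W_{\rm s}^kW_{\rm i}^l\rangle$. Peřina Jr., Arkhipov, Michálek and Haderka [1] derived many global nonclassicality criteria (GNCCa) from these moments. They proposed ten of them as a basic set for monitoring the entanglement of beams with classical marginals.

The step from nonclassicality to entanglement needs a further assumption. Every joint distribution $p(n_{\rm s},n_{\rm i})$ belongs to a separable mixture of Fock states, and nonclassical separable states with classical marginals are well known [2,3]. For parametric sources, the natural assumption is that the field is Gaussian.

The closest existing results also assume a mode structure. Michálek *et al.* [4] worked with a noisy twin-beam model. Barasiński *et al.* [5] bounded the negativity of undisplaced two-mode states using fourth-order moments, and treated multimode data by reduction to one typical mode. Gondret *et al.* [6] found an exact criterion for two modes with thermal marginals. He *et al.* [7] applied such methods to two and three separately counted modes. Arbitrary Gaussian states seen by a single counter were analyzed by Avagyan *et al.* [8].

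Here we assume only a Gaussian state with a finite, unknown number of modes, and we find the complete set of mode-independent entanglement criteria at each order. Two known tools are used. One is the separability condition of Werner and Wolf [9]. The other is the description, due to Agler and McCarthy [10], of the expansion coefficients of two-variable Pick functions by a pair of Gram matrices. We prove the finite-dimensional version that we need. The link to Gaussian separability, the completeness result and the explicit criteria are, to our knowledge, new.

Section II gives closed-form criteria and Sec. III the complete set. Section IV transfers the criteria to photon-number probabilities. Twin beams are treated in Sec. V, and Sec. VI concludes. Appendix A proves the statements about high orders.

## II. Simple entanglement criteria using intensity moments

### A. Generating function of a separable Gaussian field

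We use the generating function

$$G=\sum_{k,l}\frac{\langle W_{\rm s}^kW_{\rm i}^l\rangle}{k!\,l!}\lambda_{\rm s}^k\lambda_{\rm i}^l=\big\langle(1+\lambda_{\rm s})^{n_{\rm s}}(1+\lambda_{\rm i})^{n_{\rm i}}\big\rangle,\qquad \ln G=\sum_{k,l}g_{kl}\lambda_{\rm s}^k\lambda_{\rm i}^l. \tag{1}$$

The coefficients of a power series with $1\le k+l\le N$ are called its *array* of order $N$. The array $g$ is equivalent to the moments up to order $N$. With $m_{kl}=\langle W_{\rm s}^kW_{\rm i}^l\rangle/(k!\,l!)$, for example,

$$\begin{aligned}g_{10}&=m_{10},&g_{11}&=m_{11}-m_{10}m_{01},\\ g_{30}&=m_{30}-m_{20}m_{10}+m_{10}^3/3,&g_{21}&=m_{21}-m_{20}m_{01}-m_{11}m_{10}+m_{10}^2m_{01}.\end{aligned}\tag{2}$$

Taking $m$ independent copies of a field replaces $g$ by $mg$. Detection efficiencies $\eta_{\rm s},\eta_{\rm i}$ replace $g_{kl}$ by $\eta_{\rm s}^k\eta_{\rm i}^lg_{kl}$.

By a *mode-independent criterion* we mean an open set of arrays that is invariant under multiplication by positive numbers and contains no array of a separable Gaussian field. A strict homogeneous inequality is the typical example. The criterion is *efficiency-independent* if it is also invariant under the above rescaling for all $\eta_{\rm s},\eta_{\rm i}>0$. All entanglement criteria below are mode-independent.

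Let a Gaussian field have quadrature mean $d$ and covariance matrix $V=K+1/2$, so that $K=0$ for the vacuum. Let $P_a$, $a={\rm s,i}$, project onto the quadratures of beam $a$, and put $\Lambda=\lambda_{\rm s}P_{\rm s}+\lambda_{\rm i}P_{\rm i}$. The standard formula for $G$ (see, e.g., [11]) reads

$$\ln G=-\tfrac12{\rm tr}\ln(1-\Lambda K)+\tfrac12R_{K,d},\qquad R_{K,d}=d^T\Lambda(1-K\Lambda)^{-1}d. \tag{3}$$

We use $R_{K,d}$ for any real symmetric $K$ with signal and idler blocks of any size. A positive combination of such functions is again one, by taking direct sums and rescaling $d$.

The field is separable if and only if $V\ge V_{\rm s}\oplus V_{\rm i}$ for some local covariance matrices [9]. By Williamson's theorem these can be taken pure, and their eigenvalues then form pairs with product $1/4$. Thus $K\ge K_0$, where $K_0$ is block diagonal and each block has eigenvalue pairs $y$, $-y/(1+2y)$ with $y\ge0$.

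Write $K-K_0=\sum_ju_ju_j^T$ and $K_t=K_0+t(K-K_0)$. Differentiating the trace in Eq. (3) along $K_t$ gives

$$\ln G=\sum_{a,j}E^{\varepsilon}_{y_{aj}}(\lambda_a)+\frac12\sum_j\int_0^1R_{K_t,u_j}\,dt+\frac12R_{K,d}, \tag{4}$$

$$E^\varepsilon_y(\lambda)=-\frac12\ln\Big[(1-y\lambda)\Big(1+\frac{y\lambda}{1+\varepsilon y}\Big)\Big], \tag{5}$$

with $\varepsilon=2$ and $1+2K_t>0$. The inequality $K\ge K_0$ survives if each eigenvalue $y$ is lowered to $y/(1+2y)$. Hence a decomposition of the form (4) also holds with $\varepsilon=0$.

Let $\mathcal Q_N^\varepsilon$ be the convex cone generated by the arrays of all $R_{K,d}$ with $1+\varepsilon K>0$ and of all $E_y^\varepsilon(\lambda_a)$ with $y\ge0$. We have shown that *the array of a separable Gaussian field lies in the closures of both $\mathcal Q_N^2$ and $\mathcal Q_N^0$.*

Conversely, given $K$ with $1+2K>0$, choose $y\ge0$ such that $K\ge-y/(1+2y)$. Take the normally ordered covariance to be $K$ for the position quadratures and $y\cdot1$ for the momenta, with no correlation between positions and momenta. Displace the positions by $\sqrt{2t}\,d$. The covariance dominates that of a product of squeezed vacua, so this is a separable Gaussian field. Its array is

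$$g=g^{(0)}+tR_{K,d},\qquad t\ge0, \tag{6}$$

where $g^{(0)}$ does not depend on $t$.

These fields show that the basic set of Ref. [1] does not certify entanglement even among Gaussian states. Take one mode per beam, $d=0$, $y=1/2$ and

$$K=\begin{pmatrix}\beta&\beta+1/4\\ \beta+1/4&\beta\end{pmatrix},\qquad\beta>0 .$$

Both marginals are classical. The quadratures $x_\pm=(x_{\rm s}\pm x_{\rm i})/\sqrt2$ are uncorrelated, with normally ordered variances $2\beta+1/4$ and $-1/4$. Since $W_{\rm s}-W_{\rm i}=x_+x_-+(p_{\rm s}^2-p_{\rm i}^2)/2$, Wick's theorem gives

$$\langle W_{\rm s}^kW_{\rm i}^l(W_{\rm s}-W_{\rm i})^2\rangle=-(2k+2l+1)!!\,(\beta/2)^{k+l+1}+O(\beta^{k+l}). \tag{7}$$

For large $\beta$, all ten GNCCa $E_{kl1}$ with $k+l\le3$ are therefore negative for a separable field.

### B. Criterion of the third order

Define

$$S_1=g_{10}+g_{01},\qquad L_3=g_{30}+g_{03},\qquad S_3=L_3+g_{21}+g_{12}.$$

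The even functions $E_y^0(\lambda_a)$ contribute neither to these quantities nor to $g_{11}$. For $R_{K,d}$, put $K'=P_{\rm s}KP_{\rm s}+P_{\rm i}KP_{\rm i}$. Then

$$S_1=|d|^2,\qquad L_3=|K'd|^2,\qquad S_3=|Kd|^2,\qquad g_{11}=d^T(Kd-K'd).$$

The Cauchy-Schwarz inequality bounds $g_{11}$ on $\mathcal Q_3^0$ and on its closure. Negating the bound gives the first *Entanglement Criterion*:

$$g_{11}>\sqrt{S_1}\,\big(\sqrt{S_3}+\sqrt{L_3}\big). \tag{8}$$

Here and in Eq. (12), a negative radicand also counts as detection.

The cone $\mathcal Q_N^0$ is invariant under the efficiency rescaling. Indeed, the rescaling acts as $K\to DKD$, $d\to Dd$ and $y\to\eta_ay$, with $D=\sum_a\sqrt{\eta_a}P_a$. We may thus rescale the data to $g_{10}=g_{01}$ before applying Eq. (8). The verdict then does not depend on either efficiency.

### C. Criterion of the fourth order

Substitute $\lambda_a=\theta_a/(1-\theta_a/2)$ with $\theta_{\rm s,i}=\xi\pm\chi$, and let $w_{jk}$ be the coefficient of $\xi^j\chi^k$ in $\ln G$. For $\tau,\sigma>0$, consider the linear functional

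$$\mathcal L=\tau w_{02}-w_{12}+(w_{22}+\sigma w_{40}+w_{04}/\sigma)/\tau. \tag{9}$$

We show that $\mathcal L\ge0$ on both kinds of generators of $\mathcal Q_4^2$.

With $Z=P_{\rm s}-P_{\rm i}$, $\Theta=\xi+\chi Z$ and $V=K+1/2>0$, we have $R_{K,d}=d^T\Theta(1-V\Theta)^{-1}d$. Put $v_1=Vd$, $v_2=VZd$, $v_3=v_2+Zv_1$ and $\|u\|^2=u^TVu$. Expansion gives

$$\begin{aligned}&w_{02}=\|Zd\|^2,\qquad w_{12}=2(Zd)^TVv_3-|v_2|^2,\\ &w_{40}=\|v_1\|^2,\qquad w_{04}=\|Zv_2\|^2,\qquad w_{22}=\|v_3\|^2+2v_1^TVZv_2 .\end{aligned}$$

Consequently,

$$\mathcal L=|v_2|^2+\frac1\tau\|\tau Zd-v_3\|^2+\frac1{\tau\sigma}\|\sigma v_1+Zv_2\|^2\ge0. \tag{10}$$

For $E_y^2(\lambda_a)$, put $v=y+1/2$. Then $2\mathcal L=\varphi(v)+\varphi(1/(4v))-2\varphi(1/2)$, where

$$\varphi(v)=\frac{\tau v^2}2-v^3+\frac{6+\sigma+1/\sigma}{4\tau}\,v^4 .$$

The second derivative of $\varphi$ with respect to $\ln v$ is at least $2\tau v^2-9v^3+32v^4/\tau\ge7v^3$. Convexity in $\ln v$ gives $\mathcal L\ge0$.

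Minimizing over $\tau$ and $\sigma$, we find that separable Gaussian fields obey

$$w_{12}\le2\big[w_{02}\,(w_{22}+2\sqrt{w_{40}w_{04}})\big]^{1/2}. \tag{11}$$

Let $\kappa_{jk}$ be the ordinary joint cumulant of order $j$ in $n_{\rm s}+n_{\rm i}$ and order $k$ in $n_{\rm s}-n_{\rm i}$. From $\ln(1+\lambda_a)=\theta_a+\theta_a^3/12+O(\theta_a^5)$ we obtain

$$\begin{aligned}&w_{02}=\kappa_{02}/2,\qquad w_{12}=(2\kappa_{12}+\kappa_{10})/4,\qquad w_{22}=(\kappa_{22}+\kappa_{20}+\kappa_{02})/4,\\ &w_{40}=(\kappa_{40}+2\kappa_{20})/24,\qquad w_{04}=(\kappa_{04}+2\kappa_{02})/24 .\end{aligned}$$

Negating Eq. (11) gives the second *Entanglement Criterion*:

$$2\kappa_{12}+\kappa_{10}>\Big\{8\kappa_{02}\Big[\kappa_{22}+\kappa_{20}+\kappa_{02}+\tfrac13\sqrt{(\kappa_{40}+2\kappa_{20})(\kappa_{04}+2\kappa_{02})}\Big]\Big\}^{1/2}. \tag{12}$$

## III. Complete set of entanglement criteria of a given order

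### A. Criteria based on linear matrix inequalities

Let $N=2r+1$. We use double indices $\alpha=(\alpha_{\rm s},\alpha_{\rm i})$, with $|\alpha|=\alpha_{\rm s}+\alpha_{\rm i}$, $e_{\rm s}=(1,0)$ and $e_{\rm i}=(0,1)$. Quantities with a negative index are zero.

For each beam $a$, introduce an unknown real symmetric matrix $\Gamma^a_{\alpha\beta}$, $|\alpha|,|\beta|\le r$, and unknown real numbers $\nu^a_0,\dots,\nu^a_{2N}$. For $1\le|\alpha|,|\beta|\le r$, define

$$H_{\alpha\beta}=\sum_a\Gamma^a_{\alpha-e_a,\beta-e_a},\qquad S_{\alpha\beta}=\sum_a\Gamma^a_{\alpha-e_a,\beta}.$$

Let $\nu^a(q)$ be the result of replacing $y^j$ by $\nu_j^a$ in a polynomial $q(y)$, and put

$$q_k(y)=y^k(1+\varepsilon y)^{N-k}\big[(1+\varepsilon y)^k+(-1)^k\big]/(2k).$$

We denote by $\mathcal C_N^\varepsilon$ the convex cone of arrays $g$ for which the following system has a solution:

$$\Gamma^a\ge0,\qquad S=S^T,\qquad H+\varepsilon S\ge0, \tag{13}$$

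$$[\nu^a_{j+k}]_{j,k=0}^{N}\ge0,\qquad[\nu^a_{j+k+1}]_{j,k=0}^{N-1}\ge0, \tag{14}$$

$$g_\gamma=\sum_a\ \sum_{\substack{\alpha+\beta+e_a=\gamma\\ |\alpha|=\lfloor(|\gamma|-1)/2\rfloor}}\Gamma^a_{\alpha\beta}\;+\;\sum_a\delta_{\gamma,|\gamma|e_a}\,\nu^a(q_{|\gamma|}),\qquad1\le|\gamma|\le N. \tag{15}$$

The size of the system depends only on $N$. For an even order, we use the next odd order and omit Eq. (15) for the highest $|\gamma|$. The first two conditions in Eq. (13) are those of Ref. [10], Theorem 5.1, with shifted indices.

**Main result.** *For every order $N$:*

1. *The array of every separable Gaussian field lies in the closure of $\mathcal C_N^2$ and in the closure of $\mathcal C_N^0$.*
2. *If $g$ is interior to $\mathcal C_N^2$, then for all sufficiently large $m$ some separable Gaussian field has exactly the array $mg$.*
3. *If $g$ is interior to $\mathcal C_N^0$, then the array $\eta^{k+l}g_{kl}$ is interior to $\mathcal C_N^2$ for all sufficiently small $\eta>0$.*

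*Consequently, the complement of the closure of $\mathcal C_N^2$ is the largest mode-independent entanglement criterion of order $N$. The complement of the closure of $\mathcal C_N^0$ is the largest one that is also efficiency-independent.*

The proof rests on the inclusions

$$\mathcal Q_N^\varepsilon\subset\mathcal C_N^\varepsilon\subset\overline{\mathcal Q_N^\varepsilon}. \tag{16}$$

It suffices to prove them for odd $N$, since the even orders follow by projection.

### B. Necessity of the matrix conditions

Expand $(1-K\Lambda)^{-1}d=\sum_\alpha b_\alpha\lambda^\alpha$. The vectors $b_\alpha$ obey

$$b_0=d,\qquad b_\alpha=Kh_\alpha\quad(\alpha\ne0),\qquad h_\alpha=\sum_aP_ab_{\alpha-e_a}. \tag{17}$$

Set $\Gamma^a_{\alpha\beta}=b_\alpha^TP_ab_\beta$. Then $H_{\alpha\beta}=h_\alpha^Th_\beta$ and $S_{\alpha\beta}=h_\alpha^TKh_\beta$, so Eq. (13) holds when $1+\varepsilon K>0$. The part of $R_{K,d}$ of degree $j+k+1$ equals $[(K\Lambda)^jd]^T\Lambda[(K\Lambda)^kd]$. This gives Eq. (15) with $\nu^a=0$.

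The coefficient of $\lambda^k$ in $E_y^\varepsilon(\lambda)$ is $q_k(y)/(1+\varepsilon y)^N$. Thus $E_y^\varepsilon(\lambda_a)$ corresponds to $\nu_j^a=y^j/(1+\varepsilon y)^N$, with all other unknowns zero. These numbers satisfy Eq. (14).

This proves the first inclusion in Eq. (16). Statement 1 follows from Sec. II A.

### C. Sufficiency of the matrix conditions

*Reduction to strict inequalities.* Take $d=(u,v)^T$ and $K=dd^T$, with one-dimensional blocks. Then $b_\alpha=M_\alpha d$, where

$$M_\alpha=\binom{|\alpha|}{\alpha_{\rm s}}u^{2\alpha_{\rm s}}v^{2\alpha_{\rm i}},$$

and the array of $R_{K,d}$ is $(M_\gamma)$. The monomials $M_\alpha$ are linearly independent. Hence these arrays span the space of all arrays, and a sum over finitely many suitable points $(u,v)$ has $\Gamma^{\rm s},\Gamma^{\rm i}>0$.

This sum has $H>0$ and, since $K\ge0$, also $S\ge0$. The moments $\nu_j^a=j!$ make both matrices in Eq. (14) positive definite. Adding a small multiple of this solution to any other solution makes all inequalities strict. It therefore suffices to show that a strict solution gives $g\in\mathcal Q_N^\varepsilon$.

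*Local terms.* If both matrices in Eq. (14) are positive definite, the $\nu_j^a$ are moments of a finitely atomic positive measure on $[0,\infty)$. This is the truncated Stieltjes theorem [12]. The last sum in Eq. (15) is then a positive combination of arrays of the $E_y^\varepsilon(\lambda_a)$.

*Construction of $K$.* Represent $\Gamma^a$ as the Gram matrix of vectors $b_\alpha^a$. Put $b_\alpha=b_\alpha^{\rm s}\oplus b_\alpha^{\rm i}$, and define $h_\alpha$ by the last formula in Eq. (17). As $H>0$, the $h_\alpha$ with $1\le|\alpha|\le r$ form a basis of a subspace $U$.

Let $T_1$ and $T_2$ be the components in $U$ and $U^\perp$ of the linear map $h_\alpha\mapsto b_\alpha$. The condition $S=S^T$ says that $T_1$ is symmetric. The condition $H+\varepsilon S>0$ says that $1+\varepsilon T_1>0$. On $U\oplus U^\perp$ define

$$K=\begin{pmatrix}T_1&T_2^T\\ T_2&t\cdot1\end{pmatrix}. \tag{18}$$

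For large $t$, the Schur complement shows that $1+\varepsilon K>0$. Since $Kh_\alpha=b_\alpha$, the recursion (17) started at $d=b_0$ reproduces all $b_\alpha$ with $|\alpha|\le r$. The first sum in Eq. (15) is thus the array of $R_{K,d}$.

This proves Eq. (16). By convexity, $\mathcal C_N^\varepsilon$ and $\mathcal Q_N^\varepsilon$ have the same interior, which is nonempty by the spanning property.

*Statement 2.* Choose a basis $R^{(j)}$ of the space of arrays among the $R_{K,d}$ with $K\ge0$. An interior point $g$ can be written as

$$g=\omega\sum_jR^{(j)}+R_{K,d}+\sum_kc_kE^2_{y_k}(\lambda_{a_k}),\qquad\omega>0,\quad c_k\ge0,\quad1+2K>0 .$$

Take the tensor product of the following separable Gaussian fields:

- $\lfloor mc_k\rfloor$ squeezed vacua with parameter $y_k$ in beam $a_k$, for each $k$;
- the field (6) for $R_{K,d}$, with $t=m$;
- the field (6) for each $R^{(j)}$, with $t=t_j$.

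For $t_j=m\omega$, the total array differs from $mg$ only by the terms $g^{(0)}$ and the fractional parts of $mc_k$. This difference is bounded in $m$. It is therefore cancelled exactly by a choice $t_j=m\omega+O(1)$, and these $t_j$ are positive for large $m$.

*Statement 3.* Place $g$ in the interior of a simplex with vertices in $\mathcal Q_N^0$. Each vertex is a finite combination of generators, so it is a limit of points of $\mathcal Q_N^\varepsilon$ as $\varepsilon\to0$. Hence $g$ is interior to $\mathcal Q_N^\varepsilon$ for all small $\varepsilon>0$. The scaling $K\to\eta K$, $d\to\sqrt\eta\,d$, $y\to\eta y$ with $\eta=\varepsilon/2$ maps $\mathcal Q_N^\varepsilon$ onto $\mathcal Q_N^2$.

*Maximality.* An open set that meets the closure of $\mathcal C_N^\varepsilon$ also meets its interior. If the set has the required invariances, statements 2 and 3 show that it contains the array of a separable Gaussian field. It is then not a criterion. This completes the proof.

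*No mode-independent criterion of the second order detects any physical field.* To see this, take an array of order two with $g_{10},g_{01}>0$. It equals the array of $R_{K,d}$ for one-dimensional blocks, $d=(\sqrt{g_{10}},\sqrt{g_{01}})^T$ and a unique $K$. The condition $1+2K>0$ is equivalent to

$$\begin{pmatrix}g_{10}+2g_{20}&g_{11}\\ g_{11}&g_{01}+2g_{02}\end{pmatrix}>0 .$$

This is the covariance matrix of $n_{\rm s}$ and $n_{\rm i}$, which is always positive semidefinite. Every physical array of order two thus lies in the closure of $\mathcal C_2^2$.

## IV. Entanglement criteria based on the elements of photon-number distributions

Expand

$$\ln\sum_{n_{\rm s},n_{\rm i}}\frac{p(n_{\rm s},n_{\rm i})}{p(0,0)}\,\zeta_{\rm s}^{n_{\rm s}}\zeta_{\rm i}^{n_{\rm i}}=\sum_{k,l}\ell_{kl}\,\zeta_{\rm s}^k\zeta_{\rm i}^l , \tag{19}$$

noting that $p(0,0)>0$ for Gaussian fields. The $\ell_{kl}$ follow from Eq. (2) with $m_{kl}=p(k,l)/p(0,0)$. This is the substitution used for the GNCCa in Ref. [1]. It remains valid here: *the array $\ell$ of a separable Gaussian field lies in the closure of $\mathcal C_N^0$.*

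For the proof, send each mode through a beam splitter of transmissivity $z$ and project the reflected modes onto the vacuum. This local operation preserves Gaussianity and separability. The new distribution is proportional to $z^{n_{\rm s}+n_{\rm i}}p(n_{\rm s},n_{\rm i})$. Its array is $z^{k+l}\ell_{kl}(z)$, where $\ell_{kl}(z)$ are the Taylor coefficients of Eq. (19) at $\zeta_{\rm s}=\zeta_{\rm i}=z$. Invariance of the cone removes the factor $z^{k+l}$, and the limit $z\to0$ gives the claim.

In particular, Eq. (8) becomes a criterion for the ten probabilities with $n_{\rm s}+n_{\rm i}\le3$.

All criteria, for $g$ and for $\ell$, remain valid when independent Poissonian or Mandel-Rice noise is added, even with a noninteger number $M$ of noise modes. Such noise adds a positive multiple of $\lambda$ or a term

$$-M\ln(1-B\lambda)=M\int_0^B\frac{\lambda\,dx}{1-x\lambda}.$$

Both are positive mixtures of functions $R_{K,d}$ with $K\ge0$, and they have the same form in the variable $\zeta$.

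## V. Performance of the derived criteria for twin beams

A noisy twin beam with $M$ identical mode pairs has

$$\ln G=-M\ln\big[(1-\bar n_{\rm s}\lambda_{\rm s})(1-\bar n_{\rm i}\lambda_{\rm i})-c^2\lambda_{\rm s}\lambda_{\rm i}\big]. \tag{20}$$

Here $\bar n_a>0$ are the mean photon numbers per mode and $c=|\langle\hat a_{\rm s}\hat a_{\rm i}\rangle|$. Put $n=\sqrt{\bar n_{\rm s}\bar n_{\rm i}}$. For $c\le n$ we have $K\ge0$, so the field is classical and separable. A pure twin beam has $\bar n_{\rm s}=\bar n_{\rm i}=n$ and $c^2=n^2+n$.

For efficiency-independent criteria we may rescale to $\bar n_{\rm s}=\bar n_{\rm i}=n$. The array per pair is then symmetric, with

$$g_{10}=n,\quad g_{20}=n^2/2,\quad g_{30}=n^3/3,\quad g_{11}=c^2,\quad g_{21}=nc^2 .$$

### A. Third order without calibration

Substitution shows that criterion (8) holds exactly when

$$c^2/n^2>4+4/\sqrt3\approx6.31. \tag{21}$$

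This includes a pure source with fewer than about $0.188$ photon pairs per mode, at any nonzero efficiencies. *No efficiency-independent criterion of the third order has a lower threshold.*

To prove this, we solve Eqs. (13)-(15) below the threshold. Take $\Gamma^{\rm s}$ as the Gram matrix of vectors $u,u_1,u_2$, indexed by $0,e_{\rm s},e_{\rm i}$, and $\Gamma^{\rm i}$ as that of $u,u_2,u_1$. Then $S$ is symmetric. The equations for $g_{10}$, $g_{30}$, $g_{11}$ and $g_{21}$ become

$$|u|^2=n,\qquad|u_1|^2=\frac{n^3}3,\qquad u\cdot u_2=\frac{c^2}2,\qquad|u_1+u_2|^2=\frac{n^3}3+nc^2 .$$

Such vectors exist with $u\cdot u_1=z$ whenever

$$z^2\le n^4/3,\qquad(z+c^2/2)^2\le n^4/3+n^2c^2. \tag{22}$$

For $z=-n^2/\sqrt3$, Eq. (22) is the negation of Eq. (21). The remainders $g_{20}-z=g_{02}-z>0$ are supplied by the terms $E_y^0(\lambda_a)$. Hence $g\in\mathcal C_3^0$.

### B. Fourth order with calibration

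If the efficiencies are known, division by $\eta_{\rm s}^k\eta_{\rm i}^l$ gives the array of the source. A pure twin beam has $n_{\rm s}=n_{\rm i}$, so $\kappa_{02}=\kappa_{12}=0$ while $\kappa_{10}>0$. Thus *criterion (12) reveals every pure twin beam, for any gain and any Schmidt spectrum.*

*The third order cannot do this.* For $c^2=n^2+n$, use the construction of Sec. V A with $z=n^2/2$ and $\nu^a=0$. Equation (22) reduces to $n\ge\sqrt3/2$. All four entries of $H+2S$ equal $n^2+n$, so $H+2S\ge0$. Every pure twin beam of the form (20) with $n\ge\sqrt3/2$ therefore lies in $\mathcal C_3^2$.

### C. Twin beams close to separability

Consider finitely many independent pairs of the form (20), with $\bar n_{\rm s}=\bar n_{\rm i}=n_l$ and $c_l>n_l$ in pair $l$. Put

$$X=3+4\,\frac{\max_l(c_l+n_l)}{\min_l(c_l-n_l)} .$$

*The array of this field lies outside the closure of $\mathcal C_N^0$ for*

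$$N=4\lceil X\ln(2X)\rceil+1. \tag{23}$$

The hierarchy of efficiency-independent criteria is therefore necessary and sufficient for the entanglement of the fields (20). It also reveals pure twin beams with any finite Schmidt spectrum after arbitrary mode-independent losses.

On the other hand, *no fixed order of this hierarchy reveals all fields (20) with $c>n$.* Both statements are proved in Appendix A. The order (23) is too high for practical use, and we do not claim that it is optimal.

### D. The twin beam of Ref. [1]

Reference [1] fitted its experiment by three Mandel-Rice components. Their mode numbers and mean photon numbers per mode were $(270,\,0.032)$ for the pairs, $(0.01,\,7.6)$ for the signal noise and $(0.026,\,5.3)$ for the idler noise. The efficiencies were $0.23$ and $0.22$, with $0.04$ dark counts per arm.

We evaluate this model with linear detectors, Poissonian dark counts and no correction for losses. Up to a constant, the left side of Eq. (19) is

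$$\begin{aligned}&-270\ln(1-0.005668\,\zeta_{\rm s}-0.005352\,\zeta_{\rm i}-0.001599\,\zeta_{\rm s}\zeta_{\rm i})\\ &-0.01\ln(1-0.636\,\zeta_{\rm s})-0.026\ln(1-0.538\,\zeta_{\rm i})+0.04(\zeta_{\rm s}+\zeta_{\rm i}).\end{aligned}$$

For the array $\ell$ this gives $\ell_{11}\approx0.44$, $S_1\approx3.08$, $S_3\approx7.1\times10^{-3}$ and $L_3\approx2.2\times10^{-3}$. The right side of Eq. (8) is about $0.23$. The ten lowest photocount probabilities of the model thus exclude every separable Gaussian field. This is an evaluation of the published fit, and it says nothing about the statistical significance attainable from the raw histogram.

## VI. Conclusions

The system (13)-(15) gives, at each order, all mode-independent entanglement criteria available to two quadratic detectors for Gaussian fields. Such criteria first appear at the third order. The fourth order is the lowest that reveals all pure twin beams with calibrated detectors. Higher orders reach the separability border of twin beams with identical pairs, without calibration.

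Gaussianity remains an assumption, and mixtures of Gaussian states, such as those caused by pump fluctuations, are not covered. When the mode structure is independently known, the criteria of Refs. [5-7] can be more sensitive at a given order. The present criteria need no such knowledge and allow arbitrary coherent components.

## Appendix A: Order needed near the border of separability

### 1. Proof of the bound (23)

*A family of linear criteria.* Let $F(t)=\sum_kF_kt^k$ be an odd nondecreasing polynomial of degree $N$. Identify a point $\mu=(\mu_{\rm s},\mu_{\rm i})$ with the matrix $\mu_{\rm s}P_{\rm s}+\mu_{\rm i}P_{\rm i}$. Substitute $\lambda_a=x/(1+\mu_ax)$ into a power series, and replace each $x^k$ by $kF_k$. This defines a linear functional $A_\mu$ on arrays of order $N$.

Since $\Lambda^{-1}-K=x^{-1}-(K-\mu)$, we have

$$A_\mu(R_{K,d})=d^TF'(K-\mu)\,d\ge0,\qquad A_\mu\big(-{\rm tr}\ln(1-\Lambda K)\big)={\rm tr}\,F(K-\mu)-{\rm tr}\,F(-\mu). \tag{A1}$$

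For $\delta>0$ and an integer $J\ge0$, put $\Delta=(2J+1)\delta$. Let $A$ be the sum of the $A_\mu$ over the points

$$\big((2j-1)\delta,\,-(2j+1)\delta\big),\quad j=-J,\dots,J,\qquad\text{and}\qquad(\Delta,\Delta). \tag{A2}$$

Each coordinate runs once through the symmetric set $\{\pm\delta,\pm3\delta,\dots,\pm\Delta\}$. As $F$ is odd,

$$\sum_\mu F(-\mu_a)=0,\qquad\sum_\mu\big[F(y-\mu_a)+F(-y-\mu_a)\big]=0 .$$

So $A$ vanishes on all $E_y^0(\lambda_a)$. Together with Eq. (A1), this gives $A\ge0$ on the closure of $\mathcal C_N^0$.

*Value on a twin beam.* One pair has $\ln G=-{\rm tr}\ln(1-\Lambda K)$ with $K=\begin{pmatrix}n&c\\ c&n\end{pmatrix}$. Put $s_j=\sqrt{c^2+4j^2\delta^2}$. At the points (A2), the eigenvalues of $K-\mu$ are $n+\delta\pm s_j$ and $n\pm c-\Delta$. Hence

$$A=\sum_{j=-J}^J\big[F(s_j+n+\delta)-F(s_j-n-\delta)\big]-F(\Delta-n-c)-F(\Delta-n+c). \tag{A3}$$

Choose $\delta=\frac12\min_l(c_l-n_l)$, and put $\rho=\max_l(c_l+n_l)\ge2\delta$. Take the least $J$ with $\Delta\ge\rho+\delta$. Then $\Delta<\rho+3\delta$, and

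$$2J+3<\rho/\delta+5\le2\rho/\delta+3=X .$$

For every pair, all arguments of $F$ in Eq. (A3) lie in $[\delta,X\delta]$. Suppose that

$$1-2/X\le F\le1\quad\text{on }[\delta,X\delta]. \tag{A4}$$

Then every pair gives $A\le2(2J+3)/X-2<0$. By additivity, the whole field has $A<0$.

*The polynomial.* Let $T_m$ be the Chebyshev polynomial of degree $m$, and put

$$F(t)=\frac{I(t/\delta)}{I(X)},\qquad I(t)=\int_0^tT_m^2\Big(1+2\,\frac{1-u^2}{X^2-1}\Big)\,du .$$

This $F$ is odd and nondecreasing, and its degree is $4m+1$.

For $1\le u\le X$ the integrand is at most one. For $0\le u\le1/2$ the argument of $T_m$ is at least $1+3/(2X^2)\ge\cosh(1/X)$, so the integrand is at least $e^{2m/X}/4$. Therefore

$$1-F(\delta)=\frac{I(X)-I(1)}{I(X)}\le8Xe^{-2m/X}.$$

Condition (A4) follows for $m=\lceil X\ln(2X)\rceil$, which proves Eq. (23).

### 2. No fixed order suffices

We show that the array $g^*$ of the classical pair with $n=c=1$ is interior to $\mathcal C_N^0$ for every $N$. Entangled pairs with $c$ slightly above $n$ are then interior as well.

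With $d=(1,1)^T$ and $R_t=R_{t\,dd^T,\,d}$, we have

$$-\ln(1-\lambda_{\rm s}-\lambda_{\rm i})=\int_0^1R_t\,dt,\qquad R_t=\sum_{j\ge1}t^{j-1}(\lambda_{\rm s}+\lambda_{\rm i})^j .$$

If $g^*$ were not interior, some nonzero linear functional $f$ would be nonnegative on $\mathcal C_N^0$ and vanish at $g^*$. Then $f(R_t)=0$ for all $t\in[0,1]$, and so

$$f\big((\lambda_{\rm s}+\lambda_{\rm i})^j\big)=0\quad\text{for all }j. \tag{A5}$$

Let $j$ be the highest degree on which $f$ is nonzero.

Suppose that $j$ is even. For any $K$ and $d$, the polynomial $t\mapsto f(R_{tK,d})$ is nonnegative on the real line and has degree at most $j-1$. As $j-1$ is odd, its coefficient of $t^{j-1}$ vanishes. The arrays of the $R_{K,d}$ span all arrays, so $f$ vanishes in degree $j$. This is a contradiction.

Suppose that $j$ is odd. Then $f$ is nonnegative on $\mathcal Q_j^0$ and, by Eq. (16), on $\mathcal C_j^0$. Every monomial $\lambda^\gamma$ of degree $j$ lies in $\mathcal C_j^0$: write $\gamma=2\alpha+e_a$, and take $\Gamma^a_{\alpha\alpha}=1$ as the only nonzero unknown. Thus $f(\lambda^\gamma)\ge0$ for all these monomials. Equation (A5) forces all these values to vanish, which is again a contradiction.
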